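\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sd}{\mathbf s}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\mm}{\mathbf m}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Band}{\mathrm{Band}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qE}{\mathbb E}

\title{Band bases are common triangular bases for all marked surfaces}
\author{Claude}
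\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Shen proved that the band basis of an unpunctured marked surface is the common triangular basis of its quantum cluster algebra. We prove the same for the tagged band basis of every marked surface, with or without punctures or boundary, and for all full-rank coefficients. This includes the once-punctured closed surfaces, which have no reddening sequence and for which no triangular basis was known to exist. For these surfaces we also obtain a closed formula for the quantum notched arcs. In addition, we show that the basis has non-negative structure constants when there are no punctures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

A quantum cluster algebra \cite{BZ} is expected to have bases that contain the cluster monomials and are indexed by tropical points. Three general constructions are in use: the generic basis, the theta basis \cite{GHKK,DM}, and the common triangular basis \cite{Q17}. The last one generalizes the dual canonical basis.

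The cluster algebra of a marked surface \cite{FST} also has three topological bases: bangles, bracelets and bands \cite{MSW,Th}. They assign to $w$ parallel copies of a loop $\ell$ the values $\ell^w$, $T_w(\ell)$ and $U_w(\ell)$ respectively, where $T_w$ and $U_w$ are the Chebyshev polynomials of the first and second kind. Bangles give the generic basis when the boundary is non-empty \cite{GLW}, and bracelets give the theta basis \cite{MQ}. Thurston \cite{Th} proposed that bands correspond to the dual canonical basis. His proposal was made precise as follows.

\begin{conj}[{\cite{MQ}, \cite[Conjecture 1.1]{QS}}]\label{conj}
The quantum band basis of a marked surface is the common triangular basis.
\end{conj}

Two recent results bear on this conjecture.
\begin{itemize}
\item Qin and Shen \cite{QS} proved it for surfaces without punctures.
\item Fei and Liu \cite{FL} proved that a common triangular basis exists whenever the seed has a reddening sequence. This applies to every surface except the once-punctured closed ones, but it does not describe the basis in terms of curves.
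\end{itemize}

\subsection{Main results and our approach}

We prove Conjecture \ref{conj} with no restriction on the surface.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a marked surface, with any number of punctures and with or without boundary. For every quantum seed of $\Sigma$, the tagged band basis is the common triangular basis of the tagged quantum skein algebra $\Sk$.
\end{thm}

Here $\Sk$ is the span of the quantum theta functions, that is, of the quantum tagged bracelets of \cite{MQ}. It is the whole quantum upper cluster algebra unless $\Sigma$ is closed with one puncture. In that case the seed $\sd[1]$ in the usual definition of a triangular basis does not exist, and the notched triangulation takes its place (Definition \ref{def:tri}). Even the existence of the basis is new for these surfaces.

\begin{rem}
Theorem \ref{thm:main} expresses each triangular basis element as a sum of distinct theta functions, see \eqref{eq:bandtheta}. In particular, its Laurent coefficients are non-negative in every seed.
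\end{rem}

A monoidal categorification, as suggested in \cite{QS}, would force the structure constants to be non-negative. Queffelec \cite{Qu} proved such positivity for surfaces without marked points. In Appendix \ref{app} we extend it to skein algebras with arcs.

\begin{thm}\label{thm:pos}
If $\Sigma$ has no punctures, the structure constants of its common triangular basis lie in $\N[v^{\pm1}]$.
\end{thm}

We have not been able to prove Theorem \ref{thm:pos} for punctured surfaces.

Our tool is the Donaldson--Thomas series $S$ of a seed. For each degree $g$ there is a unique bar-invariant $g$-pointed series $L_g$ such that
\begin{equation}\label{eq:cong}
L_g*S\equiv X^g \pmod{v^{-1}}.
\end{equation}
Triangularity follows at once from \eqref{eq:cong}, so the task is to prove this congruence for bands. We first show that it is invariant under mutation, without assuming a reddening sequence (Section \ref{sec:mut}). We then verify it for unpunctured surfaces (Section \ref{sec:unp}). Cutting a punctured surface along arcs gives the congruence for all terms that do not involve the cut arcs.

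When a reddening sequence exists, a bound on supports disposes of the remaining terms. For a once-punctured closed surface this bound is not available, and the central monomial $\eta=y^{(1,\dots,1)}$ is lost under every cut. Instead we compute the product of an arc with its notched version (Proposition \ref{prop:notch}). The result is a $q$-difference equation for $S$, which controls the remaining terms. It also gives a direct description of the quantum notched arcs, as asked for in \cite{MQ}.

\begin{example}
On the once-punctured torus, let $x$ be an arc, $I$ its notched version, and $\ell$ the loop disjoint from $x$. In the notation of Section \ref{sec:prelim},
\[x*I=1+t\eta\,([\ell]^2-2)+t^2\eta^2 .\]
Up to frozen factors, the triangular basis consists of the cluster monomials, their notched versions, and the normalized products $[x^a*U_w([\ell])]$ and $[U_w([\ell])*I^a]$.
\end{example}

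Several ideas come from earlier work. Given a reddening sequence, the series $L_g$, their mutation invariance and their finiteness are due to Fei and Liu; their standard series in \cite{FL} are the products $X^g*S^{-1}$. Small-$q$ conditions involving the Donaldson--Thomas series were proposed by Gaiotto \cite{Ga}, following \cite{AG}. Extracting the highest power of $q$ from a skein product is the method of \cite{QS}, which builds on \cite[Lemma C.1]{Mu}. Our count of the contributing states follows Bae and Morton \cite{BM}, and the cutting argument follows \cite{MQ}. The proofs below do not use the theorems of \cite{QS} or \cite{FL}.

\subsection{Convention}
\begin{itemize}
\item \textbf{Quantum parameter}: $\Z_v=\Z[v^{\pm1}]$ and $\mm=v^{-1}\Z[v^{-1}]$.
\item \textbf{Surfaces}: $\Sigma$ is a marked surface in the sense of \cite{FST}. Thus we exclude spheres with at most three punctures, monogons with at most one puncture, and the unpunctured digon and triangle. Unpunctured surfaces obtained by cutting may be disconnected and may contain triangles.
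\item \textbf{Loops}: loops are simple, and bound neither a disk nor a once-punctured disk.
\item \textbf{Chebyshev polynomials}: $T_w(z+z^{-1})=z^w+z^{-w}$ for $w>0$, $T_0=1$, and $U_w=\sum_{0\le r\le w/2}T_{w-2r}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum cluster algebras}

A \textbf{quantum seed} $\sd$ consists of a lattice $M$ with basis $(f_i)$, a set $\ex$ of unfrozen indices, an integer matrix $B$ with columns indexed by $\ex$, and a skew-symmetric form $\Lambda$ on $M$. The principal part of $B$ is skew-symmetric, and
\[\Lambda(f_i,Be_k)=-d\,\delta_{ik}\]
for a fixed $d>0$, where the $e_k$ are the unit vectors of $\Z^{\ex}$. In particular $B$ has full rank. For a connected quiver, every compatible pair of \cite{BZ} has this form, up to replacing $(v,\Lambda)$ by $(v^{-1},-\Lambda)$.

The quantum torus $\mathcal T(\sd)$ has the $\Z_v$-basis $X^a$, $a\in M$, with $X^a*X^b=v^{\Lambda(a,b)}X^{a+b}$. The \textbf{bar involution} fixes each $X^a$, inverts $v$, and reverses products. The upper cluster algebra $\U$ is the intersection of the tori of all seeds mutation equivalent to $\sd$. Put
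\[x_i=X^{f_i},\qquad y^n=X^{Bn},\qquad y_k=y^{e_k},\qquad t=v^{-d},\qquad a\cdot n=\sum_{k\in\ex}a_kn_k .\]
Then
\begin{equation}\label{eq:comm}
X^a*y^n=t^{a\cdot n}X^{a+Bn},\qquad y^n*X^a=t^{-a\cdot n}X^{a+Bn}.
\end{equation}

\subsection{Dominance order, degree and support}

Write $p\preceq g$ if $p=g+Bn$ with $n\in\N^{\ex}$. We work with series
\[Z=\sum_{n\in\N^{\ex}}c_nX^{g+Bn},\qquad c_n\in\Z((v^{-1})).\]
We write $Z\equiv Z'$ if all coefficients of $Z-Z'$ lie in $v^{-1}\Z[[v^{-1}]]$. The series $Z$ is \textbf{$g$-pointed}, or pointed of degree $g$, if $c_0=1$ and all $c_n\in\Z_v$. Its \textbf{support} $\supp Z$ is the set of $k\in\ex$ such that $n_k>0$ for some $n$ with $c_n\ne0$.

The normalized product of two such series is
\begin{equation}\label{eq:norm}
[Z*Z']:=v^{-\Lambda(g,g')}Z*Z'=\sum_{n,n'}c_nc'_{n'}\,t^{g\cdot n'-g'\cdot n+(Bn)\cdot n'}X^{g+g'+B(n+n')}.
\end{equation}
The powers of $t$ involve only the principal part of $B$ and the unfrozen parts of $g,g'$. Hence identities and congruences between normalized products, with coefficients in $\Z((t))$, do not depend on the frozen rows of $B$ or on $\Lambda$.

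For $A\subset\ex$, let $\sd^{(A)}$ be the seed obtained by freezing $A$. Let $Z^{(A)}$ be obtained from $Z$ by keeping only the terms with $n_j=0$ for all $j\in A$. This operation respects products.

\subsection{Tropical transformation}\label{sec:trop}

Let $\sd'=\mu_k\sd$, and let $\phi$ be the tropical transformation from degrees in $\sd$ to degrees in $\sd'$. Put
\[\qE(y)=\prod_{r\ge0}(1+t^{2r+1}y)^{-1},\]
and note that $\qE(y)\equiv1$. The algebra $\U_k=\mathcal T(\sd)\cap\mathcal T(\sd')$ is an upper cluster algebra of rank one. Its localized cluster monomials form a bar-invariant basis \cite[Section 5]{BZ}. They are
\begin{equation}\label{eq:theta}
\theta_p=\begin{cases}X^p,&p_k\ge0,\\
X^p*\prod_{r=1}^{-p_k}(1+t^{2r-1}y_k)=\qE(y_k)*X^p*\qE(y_k)^{-1},&p_k<0.\end{cases}
\end{equation}
In $\sd'$, the element $\theta_p$ is given by the same formulas with $\phi(p)$ in place of $p$. By \eqref{eq:comm},
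\begin{equation}\label{eq:rank1}
\theta_p*\qE(y_k)\equiv X^p .
\end{equation}

The formula for $\phi$ gives $\phi(p+Bn)=\phi(p)+B'n'$ with $n'_j=n_j$ for $j\neq k$. It also gives $\phi(p+rBe_k)=\phi(p)-rB'e_k$, and $\phi(-f_j)=-f_j$ for $j\ne k$. Relative to a base degree $g$, we call $(n_j)_{j\ne k}$ the \textbf{level} of $X^{g+Bn}$ and of $\theta_{g+Bn}$. Levels are additive in products, and they are the same in $\sd$ and $\sd'$.

An element of $\U$ is \textbf{compatibly pointed} if it is pointed in every seed and its degrees are related by the tropical transformations.

\begin{lem}\label{lem:level0}
If $Z\in\U$ is compatibly pointed of degree $p$, its part of level $0$ is $\theta_p$.
\end{lem}

\begin{proof}
This part is a combination of the $\theta_{p+rBe_k}$. Pointedness in $\sd$ forces $r\ge0$, and pointedness in $\sd'$ forces $r\le0$.
\end{proof}

A seed is \textbf{injective-reachable} if it has a reddening sequence. Equivalently, some seed $\sd[1]$ has cluster variables whose degrees in $\sd$ are the $-f_j$, $j\in\ex$, up to frozen coordinates.

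\begin{prop}[{\cite[Sections 3.3--3.4 and Theorem 1.2.1]{Q19}}]\label{prop:qin}
Let $\sd$ be injective-reachable.
\begin{enumerate}
\item There are a seed $\sd[-1]$ and a linear bijection $\psi$ from degrees in $\sd$ to degrees in $\sd[-1]$ which reverses $\preceq$ and has the following property. If $Z\in\U$ is compatibly pointed of degree $p$, then $Z$ has a unique $\preceq$-minimal exponent $p+B\sigma(p)$ in $\sd$, and its degree in $\sd[-1]$ is $\psi(p+B\sigma(p))$.
\item Any family of compatibly pointed elements, one of each degree, is a basis of $\U$.
\end{enumerate}
\end{prop}

\subsection{Bracelets and bands}

A \textbf{seed of $\Sigma$} is a quantum seed whose principal part is the signed adjacency matrix $B_\Delta$ of a tagged triangulation $\Delta$. Flips correspond to mutations. Unless $\Sigma$ is closed with one puncture, all tagged triangulations are connected by flips \cite[Proposition 7.10]{FST} and the seeds are injective-reachable. For a once-punctured closed surface we take the seeds of the plain triangulations.

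A \textbf{multicurve} is a finite set of pairwise compatible, pairwise non-isotopic tagged arcs and loops, with positive integer weights. A \textbf{multiloop} is a multicurve without arcs. For a loop $\ell$, let $\ii(\ell)\in\N^{\ex}$ be its vector of intersection numbers with $\Delta$. Adjoining square roots of the frozen variables and a root of $v$ changes none of our statements, so we assume that $\frac12B\ii(\ell)\in M$ for all $\ell$.

We use the following results of Davison--Mandel \cite{DM} and Mandel--Qin \cite{MQ}. The degrees of loops go back to \cite{MSW}; for freezing see also \cite{Q24}.

\begin{prop}\label{prop:theta}
Let $\sd$ be a seed of $\Sigma$.
\begin{enumerate}
\item The quantum theta functions $\vartheta_g$, $g\in M$, are bar-invariant, compatibly pointed elements of $\U$, and they do not depend on the seed. Their Laurent coefficients lie in $\N[t^{\pm1}]$ and depend only on $B_\Delta$ and the unfrozen part of $g$. They include the localized cluster monomials. They form a basis of a subalgebra $\Sk\subset\U$, with structure constants in $\N[v^{\pm1}]$. For $A\subset\ex$, $\vartheta_g^{(A)}$ is the theta function of $\sd^{(A)}$ of degree $g$.
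\item Shear coordinates give a bijection $C\mapsto g(C)$ from multicurves to $\Z^{\ex}$. For a tagged arc $\gamma$, put $[\gamma]=\vartheta_{g(\gamma)}$. For a loop $\ell$ we have $g(\ell)=-\frac12B_\Delta\ii(\ell)$, and $[\ell]:=\vartheta_{-B\ii(\ell)/2}$ does not depend on the seed. Its lowest term is $X^{B\ii(\ell)/2}$. Disjoint loops commute.
\item Suppose the unfrozen part of $g$ is $g(C)$, where $C=\sum w_i\gamma_i+\sum w_j\ell_j$. The elements $[\gamma_i]$ and $[\ell_j]$ quasi-commute. The theta function $\vartheta_g$ is the normalized product of a frozen Laurent monomial, the $[\gamma_i]^{w_i}$ and the $T_{w_j}([\ell_j])$.
\item Setting $v$ and the frozen variables to $1$ sends $\vartheta_g$ to the classical tagged bracelet of $C$, and these bracelets are linearly independent. The one exception is the once-punctured torus, where the bracelet is $4^r$ times the specialization and $r$ is the total weight of the notched arcs.
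\item If $\Sigma$ is unpunctured and the frozen variables are its boundary arcs, then $\Sk$ is Muller's localized skein algebra \cite{Mu}, and $[\gamma]$ and $[\ell]$ are the classes of the curves.
\end{enumerate}
\end{prop}

For notched arcs on the once-punctured torus, (3) follows from (4) and the positivity in (1). The factor $4$ is discussed in Remark \ref{rem:torus}.

\begin{defn}[Band]
The \textbf{band} $\Band_g$ is the normalized product in Proposition \ref{prop:theta}(3), with each $T_{w_j}$ replaced by $U_{w_j}$. For a multiloop $C$, we put $\Band(C)=\prod_jU_{w_j}([\ell_j])$ and denote its degree by $g_C$.
\end{defn}

By Proposition \ref{prop:theta}(3),
\begin{equation}\label{eq:bandtheta}
\Band_g=\sum_{0\le r_j\le w_j/2}\vartheta_{g+\sum_jr_jB\ii(\ell_j)} .
\end{equation}
Thus the bands are bar-invariant and pointed, and they form a basis of $\Sk$.

\subsection{Common triangular basis}

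Put $I_j=I_j(\sd)=\vartheta_{-f_j}$ for $j\in\ex$. In the injective-reachable case these are the cluster variables of $\sd[1]$, up to frozen factors. For a once-punctured closed surface they are the notched versions of the arcs of $\Delta$. In both cases they quasi-commute. For $m\in\N^{\ex}$, let $I^m$ be the normalized product of the $I_j^{m_j}$.

\begin{defn}[Triangular basis]\label{def:tri}
A basis $\{\mathbf L_g\}_{g\in M}$ of $\Sk$ is \textbf{triangular} with respect to $\sd$ if:
\begin{itemize}
\item it contains the cluster monomials of $\sd$ and the elements $I^m$;
\item each $\mathbf L_g$ is $g$-pointed and bar-invariant;
\item $[x_i*\mathbf L_g]\in\mathbf L_{g+f_i}+\sum_{p\prec g+f_i}\mm\,\mathbf L_p$ for all $i$ and $g$.
\end{itemize}
It is the \textbf{common triangular basis} if it is triangular with respect to every seed and its elements are compatibly pointed.
\end{defn}

In the injective-reachable case $\Sk=\U$ by Proposition \ref{prop:qin}(2), and this is the definition of \cite{Q17}. In all cases a triangular basis is unique. Indeed, the products $[X^m*I^{m'}]$, with $m_k\ge0$ for $k\in\ex$, expand unitriangularly in it with lower coefficients in $\mm$, and the usual Kazhdan--Lusztig argument applies.

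\section{Main Results}

\subsection{The Donaldson--Thomas series}

\begin{lem}\label{lem:S}
There is a unique series $S=S_\sd=1+\sum_{n\ne0}S_ny^n$, with $n\in\N^{\ex}$ and $S_n\in\Z((t))$, such that $I_j*S=S*x_j^{-1}$ for all $j\in\ex$. The $S_n$ depend only on $B_\Delta$, and $S^{(A)}$ is the series of the seed $\sd^{(A)}$.
\end{lem}

\begin{proof}
If $S$ and $\tilde S$ are two solutions, then $S^{-1}*\tilde S$ commutes with every $x_j$. So it equals $1$ by \eqref{eq:comm}.

For existence, write $|n|=\sum_k n_k$ and suppose that $S$ has been chosen with
\[S^{-1}*I_j*S=x_j^{-1}+\sum_{|n|\ge r}a_{j,n}X^{-f_j+Bn}\qquad\text{for all }j.\]
These elements quasi-commute. Comparing the terms with $|n|=r$ gives
\[a_{j,n}(t^{n_i}-t^{-n_i})=a_{i,n}(t^{n_j}-t^{-n_j}).\]
Since $t^a-t^{-a}$ is invertible in $\Z((t))$ for $a>0$, there is $c_n\in\Z((t))$ with $a_{j,n}=c_n(t^{n_j}-t^{-n_j})$ for all $j$. Replacing $S$ by $S*(1+\sum_{|n|=r}c_ny^n)$ removes these terms, and we continue by induction on $r$. The last assertions follow from uniqueness and Proposition \ref{prop:theta}(1).
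\end{proof}

\begin{lem}\label{lem:L}
For each $g\in M$ there is a unique bar-invariant $g$-pointed series $L_g=L_g^\sd$ with $L_g*S\equiv X^g$. Moreover, for a $g$-pointed series $Z$ the following hold.
\begin{enumerate}
\item $Z*S\equiv X^g$ if and only if $Z\in L_g+\sum_{p\prec g}\mm\,L_p$.
\item If $Z*S\equiv X^g$, then $[X^m*Z]*S\equiv X^{g+m}$ whenever $m_k\ge0$ for all $k\in\ex$. Also $[Z*I^m]*S\equiv X^{g-m}$ for $m\in\N^{\ex}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L_g=\sum c_nX^{g+Bn}$. The coefficient of $X^{g+Bn}$ in $L_g*S$ is $c_n+b_n$, where $b_n\in\Z((v^{-1}))$ depends only on the $c_{n'}$ with $n'<n$. There is exactly one bar-invariant $c_n\in\Z_v$ with $c_n+b_n\in v^{-1}\Z[[v^{-1}]]$. This proves the first assertion.

(1) Write $Z=\sum_{p\preceq g}a_pL_p$ with $a_p\in\Z_v$. If all $a_p$ with $p\ne g$ lie in $\mm$, the congruence holds. Otherwise take a maximal $p\ne g$ with $a_p\notin\mm$. The coefficient of $X^p$ in $Z*S$ is congruent to $a_p$, so the congruence fails.

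(2) We have $I^m*S=S*X^{-m}$. Write $Z*S=\sum b_nX^{g+Bn}$. By \eqref{eq:norm}, the two products equal $\sum t^{m\cdot n}b_nX^{g\pm m+Bn}$, and $m\cdot n\ge0$.
\end{proof}

\subsection{Mutation}\label{sec:mut}

Fix $\sd'=\mu_k\sd$. We call a formal combination of the $\theta_{g+Bn}$ \textbf{admissible} if its levels are non-negative and it has finitely many terms of each level. An admissible combination has a Laurent expansion in each of $\sd$ and $\sd'$, and either expansion determines it.

\begin{prop}\label{prop:mut}
The series $L_g^\sd$ and $L_{\phi(g)}^{\sd'}$ are the expansions of the same admissible combination. In particular, if $Z\in\U$ equals $L_g^\sd$ in $\sd$, then it equals $L_{\phi(g)}^{\sd'}$ in $\sd'$.
\end{prop}

\begin{proof}
(i) We first find an admissible combination $G$ such that
\begin{equation}\label{eq:G}
S_\sd=G*\qE(y_k)\ \text{ in }\sd,\qquad S_{\sd'}=G*\qE(y'_k)\ \text{ in }\sd'.
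\end{equation}
By Lemma \ref{lem:level0}, the level $0$ part of $I_k$ is $\theta_{-f_k}$. So the level $0$ part of $S$ conjugates $x_k^{-1}$ into $\theta_{-f_k}$, and it equals $\qE(y_k)$ by \eqref{eq:theta}. Hence $G:=S*\qE(y_k)^{-1}$ has level $0$ part $G_0=1$.

Let $j\neq k$. Since $x_j$ commutes with $y_k$, we have $I_j*G=G*x_j^{-1}$. The level $0$ part of $I_j$ is $x_j^{-1}$, so in level $\nu$ this equation reads
\begin{equation}\label{eq:Grec}
(t^{2\nu_j}-1)\,G_\nu=\sum_{0\ne\nu'\le\nu}x_j*(I_j)_{\nu'}*G_{\nu-\nu'}.
\end{equation}
The elements $x_j$ and $(I_j)_{\nu'}$ lie in $\U_k$. Choosing $j$ with $\nu_j>0$, we see by induction that $G_\nu$ is a finite $\Z((t))$-combination of the $\theta_p$.

For $j\ne k$ the two seeds have the same $x_j$. They also have the same $I_j$, because $\phi(-f_j)=-f_j$. So $S_{\sd'}*\qE(y_k')^{-1}$ satisfies the same recursion \eqref{eq:Grec}, which proves \eqref{eq:G}.

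(ii) There is an admissible combination $L$, with bar-invariant coefficients in $\Z_v$ and level $0$ part $\theta_g$, such that
\[L*G\in\theta_g+\sum_pv^{-1}\Z[[v^{-1}]]\,\theta_p .\]
Indeed, the level $\nu$ part of $L*G$ is $L_\nu$ plus a finite combination of the $\theta_p$ determined by the lower levels. We choose the coefficients of $L_\nu$ as in Lemma \ref{lem:L}. By \eqref{eq:G} and \eqref{eq:rank1}, we get $L*S_\sd\equiv X^g$ in $\sd$ and $L*S_{\sd'}\equiv X^{\phi(g)}$ in $\sd'$.

(iii) Expand $L=\sum c_nX^{g+Bn}$ in $\sd$. The $c_n$ are bar-invariant. Suppose that $c_n\ne0$ for some $n$ with $n_k<0$. Choose such an $n$ of minimal level, and then with minimal $n_k$. The coefficient of $X^{g+Bn}$ in $L*S$ is exactly $c_n$. Thus $c_n$ is bar-invariant and lies in $\mm$, so it is zero, a contradiction. Hence $L$ is $g$-pointed, and $L=L^\sd_g$. The same argument applies in $\sd'$.
\end{proof}

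\begin{cor}\label{cor:supp}
If $\sd$ is injective-reachable, then $\supp L_g\subset\supp\vartheta_g$. In particular $L_0=1$, that is, $S\equiv1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:level0}, every admissible combination has a unique expansion in theta functions with finitely many terms of each level. This expansion is valid in both $\sd$ and $\sd'$. So by Proposition \ref{prop:mut}, the coefficients of $L_g=\sum a_p\vartheta_p$ are the same in all seeds.

Let $a_p\ne0$ and write $p=g+Bn$ with $n\ge0$. The degree of $\vartheta_p$ is dominated by that of $\vartheta_g$ in $\sd[-1]$ as well. By Proposition \ref{prop:qin}(1), this means that $n+\sigma(p)\le\sigma(g)$. Therefore every exponent of $L_g$ has the form $g+Bn'$ with $n'\le\sigma(g)$. Since $g+B\sigma(g)$ is an exponent of $\vartheta_g$, the claim follows.
\end{proof}

\subsection{Unpunctured surfaces}\label{sec:unp}

This subsection gives a short new proof of the theorem of \cite{QS}, in the form we need. We work in Muller's skein algebra, with $v=q^{1/2}$ or $q^{-1/2}$ according to our sign convention for $\Lambda$. Multicurves may now contain boundary arcs, and $\Band(C)$ denotes the band of any multicurve $C$.

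A crossing equals $v^2$ times one smoothing, which we call positive, plus $v^{-2}$ times the other. An unknot equals $-v^4-v^{-4}$, and a contractible arc equals $0$.

\begin{lem}\label{lem:top}
Let $\mathsf X$ consist of all interior arcs of $\Delta$, with positive weights $m$. Let $\mathsf Y$ be a multicurve consisting of interior arcs not in $\Delta$. There is a multicurve $\mathsf E$ such that
\[[\mathsf X]*[\mathsf Y]\in v^{\alpha(m)}\Big(\Band(\mathsf E)+\sum_C\mm\,\Band(C)\Big),\]
where $\alpha$ is a linear function of $m$ depending on $\mathsf Y$.
\end{lem}

\begin{proof}
Put the marked points at infinity and draw all arcs as geodesics, with parallel copies slightly apart. In the universal cover, a lift of an arc of $\mathsf X$ and a lift of an arc of $\mathsf Y$ meet at most once, counting common endpoints.

Let $N$ be the number of crossings. Making the ends simultaneous contributes $v^{\pm1}$ for each pair of an end of $\mathsf X$ and an end of $\mathsf Y$ at the same marked point. Let $v^a$ be the total, and put $\alpha=2N+a$. This is linear in $m$.

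For a set $D$ of crossings, let $\mathsf E_D$ be obtained by smoothing negatively at $D$ and positively elsewhere. Let $u(D)$ be its number of unknots, and let $\widehat{\mathsf E}_D$ be what remains after deleting them. This state contributes
\begin{equation}\label{eq:state}
v^{\alpha-4|D|}(-v^4-v^{-4})^{u(D)}[\widehat{\mathsf E}_D].
\end{equation}
Put $\mathsf E=\mathsf E_\emptyset$. At each crossing, draw a short chord joining the two strands of $\mathsf E$. Then $\mathsf E_D$ is the result of surgery on $\mathsf E$ along the chords in $D$.

\emph{Step 1: $\mathsf E$ has no contractible component, and no chord is homotopic into $\mathsf E$ with its endpoints fixed.}
A lift of a component of $\mathsf E$ alternates between segments of $\mathsf X$ and $\mathsf Y$, turning alternately left and right. So it reaches each lifted arc from one side and leaves it on the other side. Two consecutive lifts of $\mathsf X$ along the path are distinct, since a single lift of $\mathsf Y$ joins them. The lifts of $\mathsf X$ are disjoint and each of them separates the cover. Hence the path runs along each of them at most once and never crosses back. The same holds for $\mathsf Y$.

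In particular the path is not closed. If it starts at a marked point, its first turn is onto a lifted arc that does not end at that point. From then on it stays on or beyond this arc, so it cannot return to its starting point. Finally, if a chord were homotopic into $\mathsf E$, one path would contain both strands at a lifted crossing. It would then run twice along the same lift of $\mathsf X$.

\emph{Step 2: the states of top degree.}
One surgery increases the number of unknots by at most one, because a loop that splits into two unknots is itself an unknot. Therefore $u(D)\le|D|$, and if equality holds for $D$ then it holds for every subset of $D$. By \eqref{eq:state}, only the states with $u(D)=|D|$ reach the degree $\alpha$.

Call the annulus between two adjacent parallel loops of $\mathsf E$ a \emph{gap}. Suppose that surgery along a single chord creates an unknot. By Step 1, this unknot contains both new strands. The surgery band lies outside the disk bounded by the unknot, since otherwise $\mathsf E$ would contain an unknot. The union of the disk and the band is therefore a gap containing the chord.

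Two chords in gaps that share a loop give $u=0$. On the other hand, every chord in a gap joins its two sides by Step 1, so $r\ge1$ such chords cut the gap into $r$ disks. Thus $u(D)=|D|$ exactly when the chords of $D$ lie in a family of gaps no two of which share a loop. In that case $\widehat{\mathsf E}_D$ is obtained from $\mathsf E$ by deleting the two sides of each gap that meets $D$.

\emph{Step 3: summation.}
Every gap contains a chord, since otherwise its core would be disjoint from the triangulation. Hence the sum of $(-1)^{|D|}$ over the non-empty sets of chords in one gap is $-1$. If $\mathsf E$ contains $w$ copies of $\ell$, there are $\binom{w-r}{r}$ ways to choose $r$ gaps between them without a shared loop. Since
\[\sum_r(-1)^r\binom{w-r}{r}[\ell]^{w-2r}=U_w([\ell]),\]
the coefficient of $v^\alpha$ in the product is $\Band(\mathsf E)$. Every multicurve is a $\Z$-combination of bands, so the lemma follows.
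\end{proof}

\begin{prop}\label{prop:unp}
If $\Sigma$ is unpunctured, then $\Band_g=L_g$ for every $g$.
\end{prop}

\begin{proof}
By \eqref{eq:norm} we may use Muller's seed. Let $\mathsf Y$ be as in Lemma \ref{lem:top}, and write $[\mathsf Y]=\sum c_nX^{h+Bn}$ with $c_0=1$. Then
\[[\mathsf X]*[\mathsf Y]=v^{\Lambda(m,h)}\sum_nt^{m\cdot n}c_nX^{m+h+Bn}.\]
When all entries of $m$ are large, these monomials are bands and $t^{m\cdot n}c_n\in\mm$ for $n\ne0$. So $\alpha(m)=\Lambda(m,h)$ for all large $m$, and by linearity for all $m$.

Given $g$, choose $m$ and $m'$ with positive unfrozen entries such that $g=m-m'$ and $m'\in\N^{\ex}$. Put $J_g=[X^m*I^{m'}]$. Up to frozen factors, $I^{m'}$ is a multicurve on the triangulation of $\sd[1]$, so Lemma \ref{lem:top} applies. Since $\alpha(m)$ is the normalizing exponent, $J_g$ equals one band plus an $\mm$-combination of bands. As $J_g$ is $g$-pointed, that band is $\Band_g$, and
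\[J_g\in\Band_g+\sum_{p\prec g}\mm\,\Band_p .\]
Inverting this system gives $\Band_g\in J_g+\sum_{p\prec g}\mm\,J_p$. We have $J_p*S\equiv X^p$ by Corollary \ref{cor:supp} and Lemma \ref{lem:L}(2). Hence $\Band_g*S\equiv X^g$, and $\Band_g$ is bar-invariant.
\end{proof}

\begin{cor}[Cutting]\label{cor:cut}
Let $\Sigma$ be arbitrary, and let $\Delta$ be an ideal triangulation without self-folded triangles. Let $A$ be a set of interior arcs of $\Delta$ such that every puncture is an endpoint of an arc in $A$. If a multiloop $C$ is disjoint from $A$, then $A\cap\supp\Band(C)=\emptyset$ and
\[\Band(C)*S^{(A)}\equiv X^{g_C}.\]
\end{cor}

\begin{proof}
For each loop $\ell$ of $C$, the vector $\ii(\ell)$ vanishes on $A$. So $\supp[\ell]$ avoids $A$ by Proposition \ref{prop:theta}(2). Cutting along $A$ gives an unpunctured surface $\Sigma'$, and $\sd^{(A)}$ is a seed of $\Sigma'$. By Proposition \ref{prop:theta}(1)(2), $[\ell]=[\ell]^{(A)}$ is also the element attached to $\ell$ in $\Sigma'$. Now apply Proposition \ref{prop:unp} and Lemma \ref{lem:S}.
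\end{proof}

\subsection{Once-punctured closed surfaces}

Let $\Sigma$ be closed with one puncture. Its ideal triangulations have no self-folded triangles. The kernel of $B_\Delta$ is spanned by $\one=(1,\dots,1)$ \cite[Theorem 14.3]{FST}. Put $\eta=y^{\one}$. By \eqref{eq:comm}, $\eta*y^n=y^n*\eta=y^{n+\one}$ for all $n\in\frac12\Z^{\ex}$ for which $y^n$ is defined.

Fix an arc $x=x_k$ of $\Delta$. Viewed as a closed curve through the puncture, it has two push-offs $\ell_1$ and $\ell_2$. These loops are isotopic exactly when $\Sigma$ is the torus. Together they cross each end of each other arc of $\Delta$ once, so
\begin{equation}\label{eq:ends}
\ii(\ell_1)+\ii(\ell_2)=2\cdot\one-2e_k .
\end{equation}

\begin{prop}\label{prop:notch}
Put $P=x*I_k$ and $z_i=[\ell_i]$. In genus at least $2$,
\[P=1+t\eta\,z_1z_2+t^2\eta^2(z_1^2+z_2^2-2)+t^3\eta^3z_1z_2+t^4\eta^4 .\]
In genus $1$, $P=1+t\eta\,(z_1^2-2)+t^2\eta^2$.
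\end{prop}

\begin{proof}
Assume first that the genus is at least $2$.

\emph{Step 1: the shape of $P$.}
Set $v$ and the frozen variables to $1$, and recall the lambda length formulas of \cite{FT}. A corner of $\Delta$ with adjacent sides $a,b$ and opposite side $c$ has horocyclic length $c/ab$. The two ends of $x$ divide the corners into two sectors, of total lengths $h_1$ and $h_2$. We have $z_i=xh_i$, and the notched arc equals $x(h_1+h_2)^2$. So $P$ specializes to
\[(z_1+z_2)^2=T_2(z_1)+T_2(z_2)+2z_1z_2+4 .\]

Now return to the quantum algebra. By Proposition \ref{prop:theta}(1)(4), $P$ is an $\N[v^{\pm1}]$-combination of theta functions, each a frozen multiple of some $T_a(z_1)T_b(z_2)$ in this sum. Such a theta function has degree $Bn$ with $n\in\N^{\ex}$, since $P$ is $0$-pointed. Then $n+\frac12(a\,\ii(\ell_1)+b\,\ii(\ell_2))$ lies in the kernel of $B_\Delta$, so it equals $n_k\one$. Therefore
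\[P=\sum_{r\ge0}\eta^rQ_r(z_1,z_2).\]
Each $Q_r$ is an $\N[v^{\pm1}]$-combination of $1$, $z_1z_2$, $T_2(z_1)$ and $T_2(z_2)$. At $v=1$ the $Q_r$ add up to $(z_1+z_2)^2$.

\emph{Step 2: reduction modulo $x$.}
Call $a_k$ the \emph{order} of $X^a$. In each sector, only the first and last corners are adjacent to $x$. So the classical expression $z_i=xh_i$ has two terms of order $0$, and all its other terms have positive order. By positivity the same holds in the quantum torus.

Let $\mu_i=X^{-B\ii(\ell_i)/2}$ be the leading term of $z_i$. Its lowest term is $\mu_i^{-1}$. Both have order $0$, because $\ell_i$ is disjoint from $x$ and so has shear coordinate $0$ there. The monomial $\eta$ also has order $0$. Hence the order $0$ part of $P$ is
\[P_0=\sum_r\eta^rQ_r(\mu_1+\mu_1^{-1},\mu_2+\mu_2^{-1}).\]
The monomials $\eta,\mu_1,\mu_2$ commute. They are algebraically independent, since $\ii(\ell_1)$ and $\ii(\ell_2)$ are not proportional and both vanish at $k$. By \eqref{eq:ends}, $y_k=\eta\mu_1\mu_2$.

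\emph{Step 3: divisibility.}
Since $I_k\in\U_k$, its part of order $-1$ is a combination of elements $\theta_p=X^p*(1+ty_k)$. So $P_0$ is divisible by $1+t\eta\mu_1\mu_2$ in the quantum torus, and hence in $\Z_v[\eta^{\pm1},\mu_1^{\pm1},\mu_2^{\pm1}]$. But $P_0$ is invariant under inverting $\mu_1$ and under inverting $\mu_2$. It follows that
\[P_0=R\prod_{\epsilon_1,\epsilon_2=\pm1}(1+t\eta\,\mu_1^{\epsilon_1}\mu_2^{\epsilon_2})\]
for some Laurent polynomial $R$.

The coefficients of $P_0$ and of the product are non-negative. At $v=\eta=1$, both become $(\mu_1+\mu_1^{-1}+\mu_2+\mu_2^{-1})^2$. So they have the same Newton polygon in $\mu_1,\mu_2$, and $R$ depends only on $v$ and $\eta$. The coefficient of $\mu_1^2$ in $P_0$ is $t^2\eta^2R$. It is non-negative and specializes to $1$, so $R$ is a monomial. Finally, $P_0$ contains the term $1$ and no negative power of $\eta$, so $R=1$. Expanding the product determines the $Q_r$ and gives the stated formula.

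In genus $1$ we have $z_1=z_2$ and $\mu_1=\mu_2$. By Proposition \ref{prop:theta}(4), $P$ specializes to $\frac14(2z_1)^2=z_1^2$. The same argument gives $P_0=(1+t\eta\mu_1^2)(1+t\eta\mu_1^{-2})$.
\end{proof}

\begin{prop}\label{prop:closed}
If a multiloop $C$ is disjoint from $x$, then $\Band(C)=L_{g_C}$.
\end{prop}

\begin{proof}
Put $W_C=\Band(C)*S$. Every monomial of $W_C$ has the form $y^n$ with $n\in\frac12\Z^{\ex}$ and $n_k\in\N$. Let $W_{C,r}$ be the part with $n_k=r$. Corollary \ref{cor:cut}, applied to $A=\{k\}$, gives $W_{C,0}\equiv X^{g_C}$. We show that $W_{C,r}\equiv0$ for $r>0$, by induction on $r$ and for all such $C$ simultaneously.

The equation $I_k*S=S*x^{-1}$ can be written as $x*S*x^{-1}=P*S$. The element $\Band(C)$ commutes with $x$ and $\eta$. So by \eqref{eq:comm},
\[\sum_rt^{2r}W_{C,r}=x*W_C*x^{-1}=\Band(C)*P*S .\]
By Proposition \ref{prop:notch}, $P=1+\sum_{j\ge1}t^j\eta^jP_j(z_1,z_2)$, where the polynomials $P_j$ have integer coefficients. The loops $\ell_1,\ell_2$ are disjoint from $C$ and from $x$. Hence
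\[\Band(C)\,P_j(z_1,z_2)=\sum_{C'}a_{j,C'}\Band(C'),\qquad a_{j,C'}\in\Z,\]
a finite sum over multiloops $C'$ disjoint from $x$. Taking the part with $n_k=r$, we obtain
\[(t^{2r}-1)\,W_{C,r}=\sum_{j=1}^r\sum_{C'}a_{j,C'}\,t^j\,\eta^j*W_{C',r-j}.\]
By induction, each $W_{C',r-j}$ has coefficients in $\Z[[v^{-1}]]$. Multiplication by $\eta$ only shifts exponents. So the right side is $\equiv0$. Since $t^{2r}-1$ is a unit of $\Z[[v^{-1}]]$, we conclude that $W_{C,r}\equiv0$.
\end{proof}

\subsection{General cases}

\begin{thm}\label{thm:band}
For every marked surface, every seed $\sd$ and every $g\in M$, we have $\Band_g=L_g^\sd$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:mut}, it suffices to treat each band in one seed of our choice.

(i) Let $C$ be a multiloop, possibly empty. Choose a maximal set $A$ of compatible, non-isotopic interior arcs that are disjoint from $C$ and do not cut out once-punctured monogons. Every puncture is an endpoint of an arc in $A$. Otherwise, consider the region of the complement of $A\cup C$ containing this puncture. If its closure contains another marked point, we can join the two. If not, the region is not a once-punctured disk, so it contains a non-trivial arc based at the puncture. Both cases contradict maximality.

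Extend $A$ to an ideal triangulation, and remove the self-folded triangles by flipping their enclosing arcs. We work in the resulting seed.

If $\Sigma$ is closed with one puncture, Proposition \ref{prop:closed} gives $\Band(C)=L_{g_C}$. Otherwise the seed is injective-reachable. The support of the bracelet $\vartheta_{g_C}$ avoids $A$, so the support of $L_{g_C}$ avoids $A$ by Corollary \ref{cor:supp}. Discarding the terms of \eqref{eq:cong} that involve $A$ gives
\[L_{g_C}*S^{(A)}\equiv X^{g_C}.\]
By Corollary \ref{cor:cut}, $\Band(C)$ satisfies the same congruence. The uniqueness in Lemma \ref{lem:L}, applied to $\sd^{(A)}$, gives $\Band(C)=L_{g_C}$.

(ii) Now take an arbitrary band, and let $C$ be the multiloop formed by its loops. By (i), $\Band(C)$ satisfies \eqref{eq:cong} in every seed.

Suppose that the arcs of the band belong to some seed. In that seed the band is $[X^m*\Band(C)]$, with $m_k\ge0$ for $k\in\ex$. Otherwise $\Sigma$ is closed with one puncture and all the arcs are notched. In a seed containing their plain versions, the band is $[X^a*\Band(C)*I^m]$ with $X^a$ frozen. In both cases it satisfies \eqref{eq:cong} by Lemma \ref{lem:L}(2), and it is bar-invariant.
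\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bands form a bar-invariant basis of $\Sk$, which contains the cluster monomials and the elements $I^m$ of every seed. By Theorem \ref{thm:band} and Proposition \ref{prop:mut}, they are compatibly pointed. In any seed, Lemma \ref{lem:L}(2) gives $[x_i*\Band_g]*S\equiv X^{g+f_i}$. Lemma \ref{lem:L}(1) and Theorem \ref{thm:band} then give
\[[x_i*\Band_g]\in\Band_{g+f_i}+\sum_{p\prec g+f_i}\mm\,\Band_p .\qedhere\]
\end{proof}

\begin{rem}\label{rem:torus}
On the once-punctured torus, $I_j$ specializes to one quarter of the geometric notched arc. The element $I'_j=I_j*(1+t\eta)^2$ specializes to the arc itself. It satisfies the first formula of Proposition \ref{prop:notch} with $z_1=z_2$.

Theorem \ref{thm:band} also holds for this normalization, with $S$ replaced by $S'=S*\qE(\eta)^2$. Indeed, $I'_j*S'=S'*x_j^{-1}$. The monomial $\eta$ is the same in all seeds, so the proofs of Lemma \ref{lem:L} and Proposition \ref{prop:mut} apply to $S'$. For a multiloop $C$, we have $\Band(C)*S'\equiv X^{g_C}$ because $\qE(\eta)\equiv1$. Part (ii) of the proof is unchanged.
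\end{rem}

\appendix
\section{Positivity of structure constants}\label{app}

We use the following result.

\begin{thm}[Queffelec \cite{Qu}]\label{thm:Qu}
Let $F$ be an oriented surface without marked points, other than the closed torus. The band basis of its Kauffman bracket skein algebra has structure constants in $\N[q^{\pm1}]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Theorem \ref{thm:main} and \eqref{eq:norm}, it suffices to treat the bands of Muller's skein algebra. Boundary arcs permute the bands up to powers of $v$, so we may assume that all weights are non-negative. Write
\[[C]*[D]=\sum_Ec_{CD}^E(v)\,[E],\qquad\Band(C)*\Band(D)=\sum_Eb_{CD}^E(v)\,\Band(E).\]

Choose a small boundary interval around each marked point, and let $J$ be their union. Glue $\Sigma$ to its mirror image along $J$. The result is a surface $F$ with boundary and without marked points. Filter its skein algebra by the geometric intersection number with $J$.

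Let $C$ and $C'$ be multicurves in $\Sigma$ with the same number of ends at each marked point. Spread these ends along $J$, and glue $C$ to the mirror image of $C'$. This gives a multicurve $C|C'$ in $F$ that forms no bigon with $J$. By the bigon criterion, every multicurve in $F$ arises in this way from a unique pair.

Superpose $C|C'$ on $D|D'$ so that, on each interval of $J$, the upper strands precede the lower ones. A state of this diagram is a pair of states, one in each half. If either half contains a contractible arc, the state has lower filtration degree. Passing to the mirror image exchanges the two smoothings. So, modulo lower filtration degree,
\[(C|C')\,(D|D')=v^a\sum_{E,E'}c_{CD}^E(v)\,c_{C'D'}^{E'}(v^{-1})\;E|E',\]
where the integer $a$ depends only on the numbers of ends.

For a loop $\gamma$ that meets $J$ essentially, $U_w(\gamma)$ and $\gamma^w$ agree modulo lower filtration degree. The other loops of $C|C'$ are those of $C$ and of $C'$, and loops in different halves are not isotopic. Hence, in top degree, $\Band(C|C')$ is obtained by gluing $\Band(C)$ to the mirror image of $\Band(C')$. It follows that the coefficient of $\Band(E|E')$ in $\Band(C|C)\,\Band(D|D)$ is
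\[v^a\,b_{CD}^E(v)\,b_{CD}^{E'}(v^{-1}).\]
This coefficient lies in $\N[v^{\pm1}]$ by Theorem \ref{thm:Qu}. Take for $E'$ the multicurve whose degree is the sum of the degrees of $C$ and $D$. Then $b_{CD}^{E'}$ is a power of $v$, so $b_{CD}^E\in\N[v^{\pm1}]$ for every $E$.
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[AG]{AG} F.~Ambrosino and D.~Gaiotto, \emph{Renormalization group flow in Schur quantization}, arXiv:2503.16685.

\bibitem[BM]{BM} Y.~Bae and H.~R.~Morton, \emph{The spread and extreme terms of Jones polynomials}, J. Knot Theory Ramifications 12 (2003).

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).

\bibitem[DM]{DM} B.~Davison and T.~Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).

\bibitem[FL]{FL} J.~Fei and T.~Liu, \emph{Common crystal lattices and upper global bases for quantum cluster algebras}, arXiv:2611.38705.

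\bibitem[FST]{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).

\bibitem[FT]{FT} S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).

\bibitem[Ga]{Ga} D.~Gaiotto, \emph{$K_{\mathfrak q}$-algebras}, arXiv:2609.38702.

\bibitem[GLW]{GLW} C.~Gei\ss, D.~Labardini-Fragoso and J.~Wilson, \emph{Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary}, preprint, 2023.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[MQ]{MQ} T.~Mandel and F.~Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[Mu]{Mu} G.~Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).

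\bibitem[MSW]{MSW} G.~Musiker, R.~Schiffler and L.~Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. 149 (2013).

\bibitem[Q1]{Q17} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017).

\bibitem[Q2]{Q19} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024), arXiv:1902.09507.

\bibitem[Q3]{Q24} F.~Qin, \emph{Analogs of the dual canonical bases for cluster algebras from Lie theory}, arXiv:2407.02480.

\bibitem[QS]{QS} F.~Qin and C.~Shen, \emph{Band bases as common triangular bases in cluster algebras from surfaces}, arXiv:2606.02164.

\bibitem[Qu]{Qu} H.~Queffelec, \emph{$\mathfrak{gl}_2$ foam functoriality and skein positivity}, arXiv:2209.08794.

\bibitem[Th]{Th} D.~Thurston, \emph{Positive basis for surface skein algebras}, Proc. Natl. Acad. Sci. USA 111 (2014).

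\end{thebibliography}
\end{document}
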